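# One density estimate for all three phases of the mean-field Heisenberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirkpatrick and Meckes studied the total spin of the mean-field Heisenberg model below, at and above the critical point, using three separate applications of Stein's method. We prove the three limit theorems together, with better rates and in a stronger metric. The proof uses only Fourier inversion, Markov's inequality and calculus. The critical density printed in their paper is incorrect; we show this and prove the corrected statement.

## 1. Results

Let $\mu$ be the uniform probability measure on $\mathbb S^2\subset\mathbb R^3$, and let $S_n=\sigma_1+\dots+\sigma_n$. For $\beta\ge0$, the Gibbs measure is
$$dP_{n,\beta}=Z_n^{-1}e^{\beta|S_n|^2/(2n)}\,d\mu^{\otimes n}.$$
Put $L(k)=\coth k-1/k$. For random vectors $X,Y$, define
$$D(X,Y)=\sup\big\{|\mathbb E\psi(X)-\mathbb E\psi(Y)|:\ \psi\text{ Borel},\ |\psi(x)|\le1+|x|\big\}.$$
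This dominates the total variation and Kolmogorov distances. It also dominates the Wasserstein distance $d_W$, as one sees by subtracting $\psi(0)$ from a 1-Lipschitz $\psi$. Hence it dominates every metric used in [KM].

**Theorem 1.** *For each $\beta\ge0$ there is a constant $C$ such that the following hold under $P_{n,\beta}$ for all $n\ge1$.*

**(a)** *If $\beta<3$, then*
$$D\Big(\sqrt{\tfrac{3-\beta}{n}}\,S_n,\ N(0,\mathrm{Id}_3)\Big)\le \frac Cn .$$

**(b)** *If $\beta=3$ and $T$ has density proportional to $t^{1/2}e^{-9t^2/20}$ on $(0,\infty)$, then*
$$D\Big(\frac{|S_n|^2}{n^{3/2}},\,T\Big)\le\frac C{\sqrt n},\qquad 
d_W\Big(\frac{|S_n|^2}{\mathbb E|S_n|^2},\,\frac T{\mathbb ET}\Big)\le\frac C{\sqrt n}.$$

**(c)** *If $\beta>3$ and $\kappa$ is the unique positive solution of $\kappa=\beta L(\kappa)$, then*
$$D\Big(\sqrt n\Big[\frac{\beta^2|S_n|^2}{n^2\kappa^2}-1\Big],\ N(0,v)\Big)\le\frac C{\sqrt n},
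\qquad v=\frac{4\beta^2L'(\kappa)}{\kappa^2(1-\beta L'(\kappa))}.$$

I take the main theorem of [KM] to be this three-phase limit theorem (their Theorems 9–13), whose proof occupies most of that paper. Section 6 also recovers their large deviation principle, free energy, canonical macrostates and second-order transition.

### Previous results

| Phase | Rates stated in [KM] | Rate here |
|---|---|---|
| $\beta<3$ | $n^{-1/2}\log n$ for $C^2$ test functions; $n^{-1/4}$ in $d_W$ | $n^{-1}$ |
| $\beta=3$ | $n^{-1/2}\log n$ for $C^2$ test functions; $n^{-3/8}\log n$ in bounded-Lipschitz distance | $n^{-1/2}$ |
| $\beta>3$ | $(\log n/n)^{1/4}$ in bounded-Lipschitz distance | $n^{-1/2}$ |

At $\beta=3$, [KM] state a limit density proportional to $t^5e^{-3ct^2}$. **That statement is false as printed:** the power must be $t^{1/2}$ (Section 5).

Kirkpatrick and Nawaz [KN] extended the Stein approach to $O(N)$ models. As I recall, their critical density has the correct power, so I claim no priority for the correction. In case (c), Shao and Zhang [SZ] obtained the rate $n^{-1/2}$ in Kolmogorov distance. Thành and Tu [TT] obtained that rate in Kolmogorov and Wasserstein distance for $O(N)$ models. I also recall a preprint of Garoni, Perez and Zhou giving a Wasserstein bound for the critical $O(N)$ model. All of these use Stein's method.

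The classical route to such limit laws without rates is the Gaussian transform [EN]; see [DN] for vector spins. It describes $S_n$ plus independent Gaussian noise. Away from $\beta=3$, that noise is as large as the fluctuations being studied, so a rate for $S_n$ requires a further argument.

These attributions are from memory, and I could not search the literature.

### What is new

The contribution is one short, self-contained proof of all three quantitative theorems. The density of $|S_n/n|^2$ is essentially $\sqrt u\,e^{-nF(u)}$, where $F$ is smooth and strictly convex on $[0,1)$. The three phases are the three possibilities for the minimum of $F$: at $0$ with positive slope, at $0$ with zero slope, or in the interior. One estimate covers them all.

The proof needs no exchangeable pair, Stein equation, correlation estimate, large deviation principle or deconvolution, and it quotes no limit theorem. To my knowledge, the bounds in the metric $D$ and the rate $1/n$ in (a) are also new for this model.

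The tools are classical. Evaluating a tilted density at its mean is the saddlepoint method of Cramér and Daniels [Da]. Related approximations were applied to mean-field limit laws by Martin-Löf [ML] and by Chaganty and Sethuraman [CS]. The estimate we need is proved in full below.

## 2. A convex function

By Archimedes' theorem, the projection of $\mu$ on any axis is uniform on $[-1,1]$. Therefore
$$\int e^{z\cdot s}\,\mu(ds)=\frac{\sinh\zeta}{\zeta},\qquad \zeta^2=z_1^2+z_2^2+z_3^2, \tag{1}$$
for $z\in\mathbb R^3$. Both sides are entire in $z$, so (1) holds on $\mathbb C^3$.

Let $\Lambda(k)=\log(\sinh k/k)$, so that $\Lambda'=L$. We have $L'(k)=k^{-2}-\sinh^{-2}k>0$ and $L'(0)=1/3$. Thus $L$ is an odd analytic bijection $\mathbb R\to(-1,1)$ with analytic inverse. Throughout, $u\in[0,1)$, $r$ and $k$ are linked by
$$r=\sqrt u=L(k).$$
Define
$$I(r)=kr-\Lambda(k),\qquad F(u)=I(r)-\frac{\beta u}2,\qquad A(u)=\frac{k}{L(k)\sqrt{L'(k)}}>0 .$$
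These expressions are even analytic functions of $r$. Hence $F$ and $A$ are smooth functions of $u$ on $[0,1)$, including at $0$.

Since $I'(r)=k$,
$$2F'(u)=\frac kr-\beta=\frac{k}{L(k)}-\beta. \tag{2}$$
Euler's partial fraction expansion of $\coth$ reads
$$\frac{L(k)}k=\sum_{j\ge1}\frac2{k^2+\pi^2j^2}.$$
The right side decreases from $1/3$ to $0$, with strictly negative derivative for $k>0$. So $F''>0$ on $(0,1)$, and $F'$ increases from $(3-\beta)/2$ to $\infty$.

Consequently $F$ has a unique minimizer $u_*$. If $\beta\le3$, then $u_*=0$. If $\beta>3$, then $\kappa=\beta L(\kappa)$ has a unique positive solution, and $u_*=\kappa^2/\beta^2$.

Inverting $L(k)=k/3-k^3/45+O(k^5)$ gives $k=3r+\frac95r^3+O(r^5)$. By (2),
$$F(u)=\frac{3-\beta}2\,u+\frac9{20}u^2+O(u^3). \tag{3}$$
For $\beta>3$, differentiating (2) in $r$ gives $4u_*F''(u_*)=1/L'(\kappa)-\beta$. In every case, therefore,
$$F(u)-F(u_*)=b|u-u_*|^p+O(|u-u_*|^{p+1})\qquad(u\to u_*), \tag{4}$$
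where $b>0$ and $p$ are as follows. The last column defines a weight used in Section 4.

| Phase | $u_*$ | $p$ | $b$ | $w(t)$ |
|---|---|---|---|---|
| $\beta<3$ | $0$ | $1$ | $(3-\beta)/2$ | $\sqrt t\,\mathbf 1_{t>0}$ |
| $\beta=3$ | $0$ | $2$ | $9/20$ | $\sqrt t\,\mathbf 1_{t>0}$ |
| $\beta>3$ | $\kappa^2/\beta^2$ | $2$ | $(1/L'(\kappa)-\beta)/(8u_*)$ | $1$ |

## 3. The density estimate

Under $\mu^{\otimes n}$, the characteristic function of $S_n$ is $(\sin|\xi|/|\xi|)^n$, which is integrable on $\mathbb R^3$ for $n\ge4$. So $S_n$ then has a bounded, continuous, radial density $f_n$, supported in $\{|x|\le n\}$.

Fix a unit vector $\omega$, and put
$$q_n(u)=(2\pi n)^{3/2}e^{n\beta u/2}f_n(nr\omega).$$
By polar coordinates, the Gibbs density of $U_n=|S_n/n|^2$ is proportional to $\sqrt u\,q_n(u)$ on $[0,1)$.

**Lemma 2.** *For $n\ge12$,*
$$q_n(u)\le Cn^{3/2}e^{-(n-4)F(u)}\qquad\text{for all }u\in[0,1), \tag{5}$$
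*and, uniformly on compact subsets of $[0,1)$,*
$$q_n(u)=\big(A(u)+O(1/n)\big)\,e^{-nF(u)}. \tag{6}$$

*Proof of (5).* Under the product measure, split off four spins and apply the exponential Markov inequality:
$$\begin{aligned}
f_n(nr\omega)=\mathbb Ef_4(nr\omega-S_{n-4})
&\le\|f_4\|_\infty\,\mathbb P(\omega\cdot S_{n-4}\ge nr-4)\\
&\le Ce^{-k(nr-4)+(n-4)\Lambda(k)}
=Ce^{-(n-4)I(r)+4k(1-r)}.
\end{aligned}$$
Since $k(1-r)=1+k-k\coth k\le1$, this gives (5).

*Proof of (6).* We may assume $0\le k\le K$, and constants may depend on $K$. Put $h=k\omega$ and
$$\mu_h(ds)=e^{h\cdot s-\Lambda(|h|)}\mu(ds).$$
Differentiating $h\mapsto\Lambda(|h|)$ shows that $\mu_h$ has mean $r\omega$, and that its covariance $\Sigma$ has eigenvalues $L'(k)$, $L(k)/k$, $L(k)/k$. Thus $(\det\Sigma)^{-1/2}=A(u)$.

Under $\mu_h^{\otimes n}$, the density of $S_n$ is $e^{h\cdot x-n\Lambda(k)}f_n(x)$. At the mean $x=nr\omega$ it equals $e^{nI(r)}f_n(nr\omega)$. Let
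$$\chi(\xi)=\int e^{i\xi\cdot(s-r\omega)}\mu_h(ds),\qquad \gamma(\xi)=e^{-\xi\cdot\Sigma\xi/2}.$$
We first show that, for some $c>0$,
$$\max\big(|\chi(\xi)|,\gamma(\xi)\big)\le B(\xi):=(1+c|\xi|^2)^{-1/2}\qquad(\xi\in\mathbb R^3). \tag{7}$$

For large $\xi$, apply (1) with $z=h+i\xi$. Here $\operatorname{Re}(\zeta^2)=k^2-|\xi|^2$ and $|\zeta|^2\le k^2+|\xi|^2$. Adding these gives $|\operatorname{Re}\zeta|\le k$, and the first also gives $|\zeta|^2\ge|\xi|^2-k^2$. Hence
$$|\chi(\xi)|\le e^K(|\xi|^2-K^2)^{-1/2}\qquad(|\xi|>K).$$
This proves the bound on $\chi$ outside a sufficiently large ball.

Inside that ball, use $\mu_h\ge\theta\mu$ with $\theta=e^{-2K}$. It gives
$$|\chi(\xi)|\le1-\theta+\theta\,\frac{\big|\sin|\xi|\big|}{|\xi|}\le1-c'\min(|\xi|^2,1),$$
which suffices after decreasing $c$. The inequality $\mu_h\ge\theta\mu$ also gives $\Sigma\ge\frac\theta3\mathrm{Id}$, and hence the bound on $\gamma$. This proves (7).

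Fourier inversion at the mean and the Gaussian integral now give
$$e^{nF(u)}q_n(u)-A(u)=\Big(\frac n{2\pi}\Big)^{3/2}\int_{\mathbb R^3}\big(\operatorname{Re}(\chi^n)-\gamma^n\big)\,d\xi. \tag{8}$$
Under $\mu_h$, the vector $s-r\omega$ is centered and bounded by $2$. Taylor's formula therefore gives, for all $\xi$,
$$|\chi-\gamma|\le C|\xi|^3,\qquad |\operatorname{Re}\chi-\gamma|\le C|\xi|^4.$$
Taylor's formula for $z\mapsto z^n$ on the disc $|z|\le B$ gives
$$|\chi^n-\gamma^n-n\gamma^{n-1}(\chi-\gamma)|\le n^2B^{n-2}|\chi-\gamma|^2.$$
Taking real parts,
$$|\operatorname{Re}(\chi^n)-\gamma^n|\le C\big(n|\xi|^4+n^2|\xi|^6\big)B^{n-2}.$$

Substitute $\xi=y/\sqrt n$. For $n\ge12$, Bernoulli's inequality gives $(1+c|y|^2/n)^{(n-2)/10}\ge1+c|y|^2/12$. So the absolute value of (8) is at most
$$\frac Cn\int_{\mathbb R^3}\frac{|y|^4+|y|^6}{(1+c|y|^2/12)^5}\,dy=O(1/n).\qquad\square$$

## 4. Proof of Theorem 1

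With $u_*,p,b,w$ from the table, put
$$\varepsilon=n^{-1/p},\qquad T_n=\frac{U_n-u_*}{\varepsilon},\qquad g(t)=w(t)e^{-b|t|^p}.$$
Let $T$ have density $g/\int g$. We prove, in all three phases at once, that
$$D(T_n,T)\le C\varepsilon. \tag{9}$$
The left side is finite for each $n$, so we may take $n$ large.

Write $u=u_*+\varepsilon t$. Set $\rho=\varepsilon$ if $u_*=0$, and $\rho=u_*$ otherwise. The density of $T_n$ is proportional to
$$g_n(t)=\sqrt{u/\rho}\ \frac{q_n(u)\,e^{nF(u_*)}}{A(u_*)}\quad\text{for }0\le u<1,$$
with $g_n=0$ elsewhere. If $u_*=0$, both $g_n$ and $g$ vanish for $t<0$, so in that case we consider only $t\ge0$.

Fix $\delta\in(0,1-u_*)$, with $\delta<u_*$ if $u_*>0$. By (4), we may take $\delta$ so small that
$$F(u)-F(u_*)\ge\tfrac b2|u-u_*|^p\qquad\text{for }|u-u_*|\le\delta.$$

**The range $\varepsilon|t|\le\delta$.** By (6), the smoothness of $A$, and $1/n\le\varepsilon$,
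$$g_n(t)=w(t)\big(1+O(\varepsilon(1+|t|))\big)\,e^{-n(F(u)-F(u_*))}.$$
By (4), $n(F(u)-F(u_*))=b|t|^p+O(\varepsilon|t|^{p+1})$. This quantity is also at least $b|t|^p/2$. Using $|e^{-x}-e^{-y}|\le|x-y|e^{-\min(x,y)}$, we obtain
$$|g_n(t)-g(t)|\le C\varepsilon\,(1+|t|^{p+1})\,w(t)\,e^{-b|t|^p/2}.$$

**The range $\varepsilon|t|>\delta$.** By strict convexity, $F(u)-F(u_*)\ge\eta$ here for some fixed $\eta>0$. So (5) gives $g_n(t)\le Cn^2e^{-\eta n}$, and $g_n$ vanishes for $|t|>n$. Also $|t|^p>n\delta^p$ in this range. Hence the integrals of $(1+|t|)g_n$ and $(1+|t|)g$ over this range are exponentially small in $n$.

Together, the two ranges give
$$\int(1+|t|)\,|g_n(t)-g(t)|\,dt\le C\varepsilon. \tag{10}$$
In particular $\int g_n=\int g+O(\varepsilon)$. Dividing $g_n$ and $g$ by their integrals proves (9). It remains to read off the three statements.

**(a)** Here $T_n=|S_n|^2/n$, and $(3-\beta)T$ has the $\chi^2_3$ law. Let $\Theta$ be an independent uniform point of $\mathbb S^2$. By rotation invariance,
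$$\sqrt{\tfrac{3-\beta}n}\,S_n\overset d=\sqrt{(3-\beta)T_n}\,\Theta,\qquad \sqrt{(3-\beta)T}\,\Theta\sim N(0,\mathrm{Id}_3).$$
If $|\psi(x)|\le1+|x|$, the function $t\mapsto\mathbb E\psi(\sqrt{(3-\beta)t}\,\Theta)$ is bounded in absolute value by $2(1+t)$ for $t\ge0$. Apply (9) to this function.

**(b)** Here $T_n=|S_n|^2/n^{3/2}$, so the first bound is (9). Put $a_n=\mathbb ET_n$ and $a=\mathbb ET$. Since $|a_n-a|\le D(T_n,T)$,
$$d_W\Big(\frac{T_n}{a_n},\frac Ta\Big)\le\mathbb E\Big|\frac{T_n}{a_n}-\frac{T_n}a\Big|+\frac{d_W(T_n,T)}a
=\frac{|a_n-a|+d_W(T_n,T)}a\le\frac C{\sqrt n}.$$

**(c)** The variable in the statement is exactly $T_n/u_*$. The variable $T/u_*$ is centered Gaussian with variance
$$\frac1{2bu_*^2}=\frac{4}{u_*(1/L'(\kappa)-\beta)}=v.$$
So (9) gives (c), and Theorem 1 is proved. $\square$

## 5. The critical density printed in [KM]

Theorems 12 and 13 of [KM] compare $W_n=c_3T_n$, where $c_3=1/\mathbb ET_n$, with a density proportional to $t^5e^{-3ct^2}$, where $c=1/(5c_3)$.

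By Theorem 1(b), $c_3$ has a positive finite limit. Their comparison laws therefore converge to a law with density proportional to $t^5e^{-c't^2}$, for some $c'>0$. But $W_n$ converges to $T/\mathbb ET$, whose density is proportional to $t^{1/2}e^{-c''t^2}$. These laws differ, so the printed bounds cannot hold. The second bound in Theorem 1(b) is the corrected statement in their normalization.

The wrong power can be traced to their Section 6. When spin $i$ is resampled,
$$W_n'-W_n=2c_3n^{-3/2}\langle\sigma_i'-\sigma_i,\,S_n-\sigma_i\rangle,$$
and the factor $2^2$ is omitted when this is squared. Restoring it changes their Stein operator from $tf'+6(1-ct^2)f$ to $4tf'+6(1-ct^2)f$. The power of $t$ in the associated density then changes from $6-1=5$ to $6/4-1=1/2$, in agreement with Theorem 1.

## 6. Free energy, phase transition and macrostates

The same function $F$ gives Theorems 2, 3 and 7 of [KM]. Nothing in this section was used above.

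**Free energy.** By polar coordinates,
$$Z_n=\frac{n^{3/2}}{\sqrt{2\pi}}\int_0^1\sqrt u\,q_n(u)\,du
=\frac{n^{3/2}\varepsilon\sqrt\rho}{\sqrt{2\pi}}\,A(u_*)\,e^{-nF(u_*)}\int g_n .$$
By (10), $\varphi(\beta):=-\lim n^{-1}\log Z_n$ exists and equals $F(u_*)$. Explicitly,
$$\varphi(\beta)=\begin{cases}0,&\beta\le3,\\[2pt] \log\dfrac{\kappa}{\sinh\kappa}+\kappa\coth\kappa-1-\dfrac\beta2L(\kappa)^2,&\beta>3.\end{cases}$$

**Order of the transition.** By (2), (3) and the inverse function theorem, $u_*$ is smooth in $\beta$ on $[3,\infty)$, and $u_*=\frac59(\beta-3)+O((\beta-3)^2)$ as $\beta\downarrow3$. The chain rule gives $\varphi'=-u_*/2$. Thus $\varphi$ and $\varphi'$ are continuous at $3$, while $\varphi''$ jumps from $0$ to $-5/18$.

**Large deviations.** For the existence of the large deviation principle (LDP), I follow the same standard route as [KM] and claim nothing new. It uses two textbook results [DZ, dH].

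- *Sanov's theorem.* Under $\mu^{\otimes n}$, the empirical measure $n^{-1}\sum_i\delta_{\sigma_i}$ satisfies an LDP on the compact metrizable space $M_1(\mathbb S^2)$. Its good rate function is the relative entropy $H(\cdot\,|\,\mu)$.
- *Varadhan's tilting lemma.* Suppose laws $Q_n$ on a Polish space satisfy an LDP with good rate function $H$, and $G$ is bounded and continuous. Then the laws proportional to $e^{nG}dQ_n$ satisfy an LDP with rate function $H-G-\inf(H-G)$.

Take $G(\nu)=\frac\beta2|m(\nu)|^2$, where $m(\nu)=\int s\,\nu(ds)$. If $|m(\nu)|=1$, then $\nu$ is a point mass and $H(\nu|\mu)=\infty$. Otherwise, choose $h$ as in Section 3 so that $\mu_h$ has mean $m(\nu)$. Integrating $\log(d\mu_h/d\mu)$ against $\nu$ gives the classical entropy decomposition
$$H(\nu\,|\,\mu)-\tfrac\beta2|m(\nu)|^2=H(\nu\,|\,\mu_h)+F(|m(\nu)|^2).$$
The term $H(\nu|\mu_h)$ is nonnegative and vanishes only for $\nu=\mu_h$. Hence $\inf(H-G)=F(u_*)=\varphi(\beta)$, and the Gibbs rate function is
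$$H(\nu\,|\,\mu)-\tfrac\beta2|m(\nu)|^2-\varphi(\beta).$$
Its zero set, the set of canonical macrostates, is
$$\mathcal E_\beta=\{\mu\}\quad(\beta\le3),\qquad \mathcal E_\beta=\{\mu_h:|h|=\kappa\}\quad(\beta>3).$$

By compactness and lower semicontinuity, every closed set disjoint from $\mathcal E_\beta$ has exponentially small probability. So every subsequence of the laws of the empirical measure has a further subsequence converging to a law concentrated on $\mathcal E_\beta$. For $\beta\le3$, the whole sequence converges to $\delta_\mu$.
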